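\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[An elementary proof of the quaternionic spectral theorem]
{An elementary proof of the spectral theorem for quaternionic unbounded normal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47B15, 47A10, 47S05}

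\begin{abstract}
We give a short proof of the theorem of Alpay, Colombo and Kimsey that a
quaternionic normal operator, bounded or not, is the integral of a unique
spectral measure on a half-slice of its $S$-spectrum. The proof assumes no
spectral theorem or functional calculus, whether real, complex or quaternionic,
and it does not use the decomposition $T=A+JB$. A two-line identity supplies, in
every reducing subspace, a vector whose cyclic subspace carries the operator as
multiplication by a function with values in the upper half-plane. The spectral
measure and the Hilbert basis are then read off from this model.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In \cite[Theorem 6.2]{ACK} Alpay, Colombo and Kimsey established the following
result. Let $T$ be an unbounded normal operator on a quaternionic Hilbert space
$\cH$, let $j$ be an imaginary unit and put
$\CC_j^+=\{u+vj: u\in\RR,\ v\geq0\}$. Then there are a Hilbert basis of $\cH$,
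through which scalars act on the left, and a unique spectral measure $E$ such that
\[
T=\int_{\sigma_S(T)\,\cap\,\CC_j^+}p\,dE(p),
\]
where $\sigma_S(T)$ is the $S$-spectrum of $T$. The theorem covers the anti
self-adjoint generators of quaternionic quantum mechanics, a subject which goes
back to Birkhoff and von Neumann \cite{BvN}. Our purpose is to prove it briefly
and from first principles.

We first explain where the length of the original proof comes from. It starts
from the decomposition $A+JB$ of a bounded normal operator, see
\cite{Teichmueller,GMP}. Here $J$ is an anti self-adjoint unitary operator, which
is found by polar decomposition of the anti self-adjoint part and must then be
extended to the kernel of that part. On $J$ rests the continuous functional
calculus of \cite{GMP}. From this calculus one obtains the bounded spectral
theorem and then a calculus for unbounded Borel functions. The latter is needed
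to invert the transform $T\mapsto T(I+T^*T)^{-1/2}$.

Our strategy is to look for single vectors instead of the operator $J$. Let $W$
be bounded and anti self-adjoint and let $Y=(W^*W)^{1/2}$. Since $W^2=-Y^2$, every
vector of the form $x=Wy+Yyj$ satisfies
\begin{equation}
\label{eq:key}
Wx=Yxj.
\end{equation}
If this vector happens to be zero, then $yk$ satisfies \eqref{eq:key}, where $k$
is an imaginary unit which anticommutes with $j$. On the cyclic subspace of a
solution of \eqref{eq:key}, the operator $W$ is expressed through the positive
operator $Y$. Only commuting self-adjoint operators remain. Their moments are
real, so Hausdorff's moment theorem turns them into multiplication operators. The
kernel of $W$ needs no separate treatment, and the half-plane $\CC_j^+$ appears
because $Y\geq0$. An unbounded normal operator is a quotient of two commuting
bounded operators, so it is handled by dividing one function by another. Beyond
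basic measure theory and Hilbert space geometry, we use only the binomial series
for the square root and the moment theorem, and we include the short proofs of
both tools.

We close with some remarks on the literature. The treatments in \cite{GMP2,CGK}
also rest on $J$ and on the results of \cite{GMP}. Other proofs go through the
complex theory, an approach found already in Viswanath \cite{Viswanath}. Ramesh
and Santhosh Kumar \cite{RS} obtain $J$ from \cite{GMP} and the above transform,
apply the complex spectral theorem on $\{x:Jx=xj\}$, and lift the result to $\cH$.
Benabdi and Barraa \cite{BB} treat bounded operators by means of the complex
spectral theorem, local spectral theory and $J$. Vasilescu \cite{Vasilescu}
complexifies, applies the complex theorem for bounded and unbounded normal
operators, and obtains a version with spectra in the complex plane. The present
proof needs neither the complex theorem nor a passage between complex and
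quaternionic spaces.

Only the proof is claimed to be new. Quaternionic multiplication models appear in
\cite{Viswanath,GMP2,RS}, and the last assertion of Theorem \ref{thm:main} is in
\cite{GMP2}. Several ingredients are also borrowed. Moments were used to prove
the self-adjoint spectral theorem by Lengyel \cite{Lengyel}, see also
\cite{Eberlein}, and trigonometric moments were used for quaternionic unitary
operators in \cite{ACKS}. The decomposition into cyclic subspaces is the
classical one, see \cite{Halmos}. Lemma \ref{lem:quotient} is the quaternionic
form of a standard argument going back to von Neumann, which Haase
\cite[Section 7]{Haase} uses for the same purpose in the complex case. Finally,
the vector $Wy+Yyj$ is modelled on the projection $y\mapsto\frac12(y-Jyj)$ of
\cite{GMP}, with the denominator of ``$J=W/Y$'' cleared. Compare also the
splitting of $\Ker(T^2-2\re(s)T+|s|^2I)$ into eigenvectors in \cite{Gantner}.

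Section \ref{sec:prelim} fixes the notation and proves the two classical tools.
Section \ref{sec:cyclic} describes the cyclic subspaces of commuting self-adjoint
operators, and Section \ref{sec:bounded} treats bounded normal operators. Section
\ref{sec:integrals} writes a multiplication operator as a spectral integral. The
main theorem is proved in Section \ref{sec:unbounded}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $\cH\neq\{0\}$ is a right quaternionic Hilbert space, not necessarily
separable, with $\langle xp,yq\rangle=\bar q\langle x,y\rangle p$ for
$p,q\in\HH$. With the inner product $\re\langle\cdot,\cdot\rangle$ it is a real
Hilbert space with the same norm. Subspaces and operators are right linear, so
that an expression such as $Axq$ is unambiguous. We write $\cD(T)$ for the domain
of $T$ and $\cB(\cH)$ for the set of bounded operators defined on all of $\cH$.
An operator $A\in\cB(\cH)$ is {\it positive}, written $A\geq0$, if $A=A^*$ and
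$\langle Ax,x\rangle\geq0$ for all $x$.

Let $\mathbb{S}=\{q\in\HH:q^2=-1\}$. We fix $j\in\mathbb{S}$, put
$\CC_j=\RR+\RR j$ and choose $k\in\mathbb{S}$ with $jk=-kj$. The next two
definitions are those of \cite{ACK}.

\begin{defn}
An operator $T$ is {\it normal} if it is closed and densely defined and
$T^*T=TT^*$. Its {\it $S$-spectrum} $\sigma_S(T)$ is the complement of the set of
those $s\in\HH$ for which
\[
\cR_s(T)=T^2-2\re(s)T+|s|^2I:\cD(T^2)\to\cH
\]
is injective and has dense range and a bounded inverse.
\end{defn}

\begin{defn}
The {\it left scalar multiplication} induced by a Hilbert basis $\cN$ of $\cH$ is
$L_qx=\sum_{e\in\cN}e\,q\,\langle x,e\rangle$, $q\in\HH$. The map $q\mapsto L_q$
is real linear, $L_1=I$, $L_pL_q=L_{pq}$ and $L_q^*=L_{\bar q}$.
\end{defn}

By a {\it measure space} $(\Omega,\mu)$ we always mean the disjoint union of an
arbitrary family of finite measure spaces. The space $L^2(\mu)$ consists of the
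square integrable $\HH$-valued functions, with
$\langle f,g\rangle=\int\bar gf\,d\mu$. It is the orthogonal sum of the $L^2$
spaces of the pieces, and a measurable set is null exactly when it carries no
nonzero element of $L^2(\mu)$. For a measurable $\varphi:\Omega\to\HH$ we let
$M_\varphi f=\varphi f$ on the domain $\{f\in L^2(\mu):\varphi f\in L^2(\mu)\}$.

\begin{lem}
\label{lem:sqrt}
Every positive $A\in\cB(\cH)$ has a positive square root $A^{1/2}$ which commutes
with each element of $\cB(\cH)$ that commutes with $A$.
\end{lem}

\begin{proof}
After scaling we have $0\leq A\leq I$, so that $\|I-A\|\leq1$. In the binomial
series $\sqrt{1-t}=1-\sum_{n\geq1}a_nt^n$ we have $a_n\geq0$ and $\sum a_n=1$.
Hence $S=I-\sum_{n\geq1}a_n(I-A)^n$ converges absolutely in norm, $S^2=A$, and
$S$ has the commutation property. As $S=S^*$ and $\|I-S\|\leq1$, it is positive.
\end{proof}

We use multi-index notation and let $K=\prod_{r=1}^d[a_r,b_r]$, where $a_r<b_r$.

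\begin{thm}[Hausdorff; Hildebrandt and Schoenberg \cite{HS}]
\label{thm:moment}
Let $\ell:\RR[t_1,\ldots,t_d]\to\RR$ be linear and suppose that
$\ell\big((t-a)^\alpha(b-t)^\beta\big)\geq0$ for all multi-indices
$\alpha,\beta$. Then there is a finite positive Borel measure $\mu$ on $K$ with
$\ell(f)=\int_Kf\,d\mu$ for all $f$.
\end{thm}

\begin{proof}
By an affine change of variables we may take $K=[0,1]^d$. For
$m\in\{0,\ldots,n\}^d$, let $\mu_n$ place at the point $m/n$ the nonnegative mass
$\ell\big(\prod_r\binom{n}{m_r}t_r^{m_r}(1-t_r)^{n-m_r}\big)$. By the binomial
theorem, $\mu_n(K)=\ell(1)$ and
\[
\int_K\prod_{r=1}^d\prod_{i=0}^{\alpha_r-1}\Big(t_r-\frac in\Big)\,d\mu_n(t)
=\ell(t^\alpha)\prod_{r=1}^d\prod_{i=0}^{\alpha_r-1}\Big(1-\frac in\Big).
\]
The integrand tends to $t^\alpha$ uniformly on $K$, so
$\int t^\alpha\,d\mu_n\to\ell(t^\alpha)$. Take for $\mu$ a weak-$*$ cluster point
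of the bounded sequence $(\mu_n)$.
\end{proof}

\section{Cyclic subspaces for commuting self-adjoint operators}
\label{sec:cyclic}

The moments of commuting self-adjoint operators are real. For this reason the
scalar moment theorem is enough in a quaternionic space.

\begin{lem}
\label{lem:cyclic}
Let $A=(A_1,\ldots,A_d)$ be commuting self-adjoint operators in $\cB(\cH)$ with
$a_rI\leq A_r\leq b_rI$, and let $x\in\cH$. Then there are a finite positive
Borel measure $\mu_x$ on $K$ and a right linear isometry
$U_x:L^2(\mu_x)\to\cH$ such that
\begin{equation}
\label{eq:Ux}
U_x(t^\alpha q)=A^\alpha xq\quad\text{for all $\alpha$ and all $q\in\HH$}.
\end{equation}
The range of $U_x$ is the closed span $\cH_x$ of the vectors $A^\alpha x$, and
$A_rU_x=U_xM_{t_r}$.
\end{lem}

\begin{proof}
If $f$ is a real polynomial, then $f(A)$ is self-adjoint, so
$\ell(f)=\langle f(A)x,x\rangle$ is real. By Lemma \ref{lem:sqrt}, the square
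roots of the operators $A_r-a_rI$ and $b_rI-A_r$ commute with one another. Thus
$(A-a)^\alpha(b-A)^\beta$ is the square of a self-adjoint operator, and Theorem
\ref{thm:moment} represents $\ell$ by a measure $\mu_x$. For $p,q\in\HH$,
\[
\langle A^\alpha xp,A^\beta xq\rangle
=\bar q\,\ell(t^{\alpha+\beta})\,p
=\int_K\overline{t^\beta q}\;t^\alpha p\;d\mu_x(t).
\]
So \eqref{eq:Ux} defines a map which preserves inner products on the polynomials
with quaternionic coefficients, and these are dense in $L^2(\mu_x)$. The
remaining assertions follow from \eqref{eq:Ux} by continuity.
\end{proof}

\section{The spectral theorem for bounded normal operators in multiplication form}
\label{sec:bounded}

In this section $B\in\cB(\cH)$ is normal with $\|B\|\leq1$, and $C\in\cB(\cH)$
commutes with $B$ and satisfies $0\leq C\leq I$. The operator $C$ will be the
denominator in Section \ref{sec:unbounded}. Put
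\[
X=\tfrac12(B+B^*),\qquad W=\tfrac12(B-B^*),\qquad Y=(W^*W)^{1/2}.
\]
Since $B$, $B^*$ and $C$ commute, so do $X$, $W$, $Y$ and $C$, by Lemma
\ref{lem:sqrt}. Moreover $W^*=-W$, $W^2=-Y^2$, $\|X\|\leq1$ and
$\|Y\|=\|W\|\leq1$.

\begin{lem}
\label{lem:key}
Every nonzero subspace $\cM$ which is invariant under $W$ and $Y$ contains a
vector $x\neq0$ with $Wx=Yxj$.
\end{lem}

\begin{proof}
Take $y\neq0$ in $\cM$ and put $z=Wy+Yyj\in\cM$. Then
\[
Wz=-Y^2y+YWyj=Yzj.
\]
If $z\neq0$, take $x=z$. If $z=0$, then $Wyk=-Yyjk=Yykj$, and we take $x=yk$.
\end{proof}

\begin{thm}
\label{thm:bounded}
There are a measure space $(\Omega,\mu)$, a unitary operator
$U:L^2(\mu)\to\cH$ and bounded measurable functions $b:\Omega\to\CC_j^+$ and
$c:\Omega\to[0,1]$ such that
\[
BU=UM_b\quad\text{and}\quad CU=UM_c.
\]
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:cyclic} to $A=(X,Y,C)$ and
$K=[-1,1]\times[0,1]\times[0,1]$. Call $x\neq0$ {\it adapted} if $Wx=Yxj$. For an
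adapted $x$,
\[
WU_x(t^\alpha q)=A^\alpha Wxq=A^\alpha Yxjq=U_x(t_2j\,t^\alpha q),
\]
and so $WU_x=U_xM_{t_2j}$. Thus $\cH_x$ is invariant under $W$ as well as under
$X$, $Y$ and $C$. Since $B=X+W$, we have
\begin{equation}
\label{eq:piece}
BU_x=U_xM_{t_1+t_2j}\quad\text{and}\quad CU_x=U_xM_{t_3}.
\end{equation}

By Zorn's lemma there is a maximal set $\Gamma$ of adapted vectors whose
subspaces $\cH_x$ are pairwise orthogonal. Let $\cM$ be the orthogonal complement
of $\bigoplus_{x\in\Gamma}\cH_x$. Each of $X$, $Y$, $C$, $W$ equals its adjoint
up to sign, and hence leaves $\cM$ invariant. If $\cM\neq\{0\}$, then Lemma
\ref{lem:key} gives an adapted $x\in\cM$, and $\cH_x\subseteq\cM$ contradicts the
maximality of $\Gamma$. Therefore $\cH=\bigoplus_{x\in\Gamma}\cH_x$.

Let $(\Omega,\mu)$ be the disjoint union of the spaces $(K,\mu_x)$,
$x\in\Gamma$, and let $U=\bigoplus_{x\in\Gamma}U_x$. By \eqref{eq:piece} we may
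take $b(t)=t_1+t_2j$ and $c(t)=t_3$ on each copy of $K$.
\end{proof}

\section{Spectral integrals}
\label{sec:integrals}

We now recall the meaning of the integral in \cite{ACK} and compute it for a
multiplication operator.

\begin{defn}
\label{def:measure}
A {\it spectral measure} on $\CC_j^+$, relative to a Hilbert basis $\cN$, is a
strongly countably additive map $E$ from the Borel subsets of $\CC_j^+$ to the
orthogonal projections in $\cB(\cH)$ such that
\[
E(\CC_j^+)=I,\qquad E(\sigma\cap\tau)=E(\sigma)E(\tau),\qquad
E(\sigma)L_j=L_jE(\sigma).
\]
If $E(\Sigma)=I$, we also call $E$ a spectral measure on $\Sigma$. The
{\it support} of $E$ is the closed set of those points of $\CC_j^+$ which have no
$E$-null neighbourhood. We write $E_x(\sigma)=\langle E(\sigma)x,x\rangle$.
\end{defn}

For a simple function $f=\sum_nq_n\chi_{\sigma_n}$, with $q_n\in\CC_j$ and
disjoint Borel sets $\sigma_n$, let $\II(f)=\sum_nL_{q_n}E(\sigma_n)$. It is
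immediate from Definition \ref{def:measure} that $\II$ is real linear and
\begin{equation}
\label{eq:rules}
\II(fg)=\II(f)\II(g),\qquad \II(\bar f)=\II(f)^*,\qquad
\|\II(f)x\|^2=\int|f|^2\,dE_x,
\end{equation}
and that $\langle\II(f)x,x\rangle=\int f\,dE_x$ when $f$ is real. By uniform
approximation, $\II$ extends with these properties to all bounded Borel functions
$f:\CC_j^+\to\CC_j$. In particular, $E(\sigma)$ commutes with every $\II(f)$, as
is required of a spectral measure in \cite{ACK}.

\begin{defn}
\label{def:integral}
Let $\chi_n$ be the characteristic function of $\{p\in\CC_j^+:|p|\leq n\}$. The
operator $\int p\,dE(p)$ has the domain
$\{x\in\cH:\int|p|^2\,dE_x(p)<\infty\}$ and maps $x$ to
$\lim_{n\to\infty}\II(p\chi_n)x$.
\end{defn}

\begin{lem}
\label{lem:mult}
Let $(\Omega,\mu)$ be a measure space, let $\varphi:\Omega\to\CC_j^+$ be
measurable and put $E(\sigma)=M_{\chi_\sigma\circ\varphi}$. Then{\rm :}
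\begin{enumerate}
\item[(i)] $L^2(\mu)$ has a Hilbert basis relative to which $E$ is a spectral
measure that commutes with $L_q$ for all $q\in\HH$.
\item[(ii)] $M_\varphi=\int p\,dE(p)$.
\item[(iii)] The support $\Sigma$ of $E$ equals
$\sigma_S(M_\varphi)\cap\CC_j^+$, and $E(\Sigma)=I$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\cN$ be an orthonormal basis of the real Hilbert space of real-valued
elements of $L^2(\mu)$. Splitting a function into its four real components shows
that $\cN$ is a Hilbert basis of $L^2(\mu)$. Each $e\in\cN$ is real-valued, so
$q\langle f,e\rangle=\langle qf,e\rangle$ and hence $L_qf=qf$. Assertion (i) is
now clear.

(ii) We have $\II(g)=M_{g\circ\varphi}$ for simple $g$, and therefore for all
bounded Borel $g$. Also $\int|p|^2\,dE_f(p)=\int|\varphi f|^2\,d\mu$, so the two
domains agree. On this domain $\II(p\chi_n)f\to\varphi f$ by dominated
convergence.

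(iii) The complement of $\Sigma$ is a countable union of $E$-null sets. Thus
$E(\Sigma)=I$, that is, $\varphi\in\Sigma$ almost everywhere. Let
$s\in\CC_j^+$. On
$\cD(M_\varphi^2)=\{f:f,\varphi f,\varphi^2f\in L^2(\mu)\}$ the operator
$\cR_s(M_\varphi)$ is multiplication by $h\circ\varphi$, where
$h(p)=(p-s)(p-\bar s)$.

Suppose that $s\notin\Sigma$. On $\CC_j^+$ we have $|h(p)|\geq|p-s|^2$, so
$(1+|p|^2)/|h(p)|$ is bounded on the closed set $\Sigma$. Hence multiplication by
$1/(h\circ\varphi)$ is bounded, maps $L^2(\mu)$ into $\cD(M_\varphi^2)$ and is
the inverse of $\cR_s(M_\varphi)$.

Suppose that $s\in\Sigma$. For each $\varepsilon>0$ there is a unit vector $f$
which vanishes outside $\{|\varphi-s|<\varepsilon\}$. Then
$f\in\cD(M_\varphi^2)$ and
$\|\cR_s(M_\varphi)f\|\leq\varepsilon(\varepsilon+2|s|)$. Hence
$\cR_s(M_\varphi)$ has no bounded inverse.
\end{proof}

\section{The spectral theorem for unbounded normal operators on the $S$-spectrum}
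\label{sec:unbounded}

It remains to write a normal operator as $C^{-1}B$, with $B$ and $C$ as in
Section \ref{sec:bounded}.

\begin{lem}
\label{lem:quotient}
Let $T$ be normal. Then $C=(I+T^*T)^{-1}$ and $B=TC$ belong to $\cB(\cH)$
and{\rm :}
\begin{enumerate}
\item[(i)] $0\leq C\leq I$, $\Ker C=\{0\}$ and $\|B\|\leq1$.
\item[(ii)] $BC=CB$, $B^*=T^*C$ and $B$ is normal.
\item[(iii)] For $x,y\in\cH$, we have $Bx=Cy$ if and only if $x\in\cD(T)$ and
$Tx=y$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $y,y'\in\cD(T^*T)$,
\begin{equation}
\label{eq:form}
\langle y,(I+T^*T)y'\rangle=\langle y,y'\rangle+\langle Ty,Ty'\rangle,
\end{equation}
so $I+T^*T$ is injective. Given $x\in\cH$, let $(y,Ty)$ be the orthogonal
projection of $(x,0)\in\cH\oplus\cH$ onto the closed graph of $T$. Then
$\|y\|^2+\|Ty\|^2\leq\|x\|^2$, and $\langle w,x-y\rangle=\langle Tw,Ty\rangle$
for all $w\in\cD(T)$. The latter means that $(I+T^*T)y=x$. Thus $C$ and $B$ are
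everywhere defined contractions. The operator $C$ is injective because it is an
inverse, and it is positive by \eqref{eq:form}.

(ii) By normality, $\Ran C=\cD(T^*T)=\cD(TT^*)$ and
\begin{equation}
\label{eq:TTC}
T^*TC=TT^*C=I-C.
\end{equation}
Let $x\in\cD(T)$. Then $T^*Bx=x-Cx$ lies in $\cD(T)$, and applying $T$ gives
$(I+TT^*)Bx=Tx$. Since $TT^*=T^*T$, this says that
\begin{equation}
\label{eq:CT}
Bx=CTx,\qquad x\in\cD(T).
\end{equation}
As $\Ran C\subseteq\cD(T)$, we get $BC=CTC=CB$, and hence also $B^*C=CB^*$. By
\eqref{eq:CT}, $\langle Bx,y\rangle=\langle Tx,Cy\rangle=\langle x,T^*Cy\rangle$
for all $y\in\cH$ and all $x$ in the dense set $\cD(T)$. Thus $B^*=T^*C$, and by
\eqref{eq:TTC},
\[
B^*B=T^*CB=T^*BC=(I-C)C=TB^*C=TCB^*=BB^*.
\]

(iii) One implication is \eqref{eq:CT}. Conversely, let $Bx=Cy$. By
\eqref{eq:TTC}, the vector $x=Cx+T^*Bx=Cx+T^*Cy$ lies in $\cD(T)$, and
$Tx=Bx+(I-C)y=y$.
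\end{proof}

\begin{thm}
\label{thm:main}
Let $j\in\mathbb{S}$ and let $T$ be a normal operator on $\cH$, bounded or
unbounded. Then there are a Hilbert basis $\cN_j$ of $\cH$ and, relative to it, a
spectral measure $E$ on $\sigma_S(T)\cap\CC_j^+$ such that
\begin{equation}
\label{eq:main}
T=\int_{\sigma_S(T)\,\cap\,\CC_j^+}p\,dE(p),
\end{equation}
with equality of domains. The spectral measure $E$ is unique, even if the Hilbert
basis is allowed to vary. Moreover, the support of $E$ is all of
$\sigma_S(T)\cap\CC_j^+$, and $\cN_j$ can be chosen so that $E$ commutes with
$L_q$ for all $q\in\HH$.
\end{thm}

\begin{proof}
Let $B$ and $C$ be as in Lemma \ref{lem:quotient}. We argue in two steps.

\medskip
\noindent{\bf Step 1:} {\it Construct $\cN_j$ and $E$.}
\medskip

Take $U$, $b$ and $c$ from Theorem \ref{thm:bounded}. Since $\Ker C=\{0\}$, we
have $c>0$ almost everywhere. Put $\varphi=b/c$ where $c>0$ and $\varphi=0$
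elsewhere, so that $\varphi$ takes its values in $\CC_j^+$. For
$f,g\in L^2(\mu)$, Lemma \ref{lem:quotient}(iii) gives
\[
Uf\in\cD(T)\ \text{and}\ TUf=Ug
\quad\Longleftrightarrow\quad bf=cg
\quad\Longleftrightarrow\quad \varphi f=g.
\]
Thus $T=UM_\varphi U^{-1}$, domains included, and in particular
$\sigma_S(T)=\sigma_S(M_\varphi)$. Transporting the basis and the spectral
measure of Lemma \ref{lem:mult} by $U$ proves every assertion except uniqueness.

\medskip
\noindent{\bf Step 2:} {\it Show that $T$ determines $E$.}
\medskip

Let $E$ be any spectral measure on $\CC_j^+$, relative to any Hilbert basis, such
that $T=\int p\,dE(p)$. The subspaces $\cM_n=\Ran\II(\chi_n)$ lie in $\cD(T)$,
are invariant under every $\II(f)$ and have dense union. For $y\in\cM_n$ and
$w\in\cD(T)$, Definition \ref{def:integral} and \eqref{eq:rules} give
$Ty=\II(p\chi_n)y$ and
\[
\langle Tw,y\rangle=\lim_{m\to\infty}\langle w,\II(\bar p\chi_m)y\rangle
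=\langle w,\II(\bar p\chi_n)y\rangle,
\]
so that $T^*y=\II(\bar p\chi_n)y$. With $\gamma(p)=(1+|p|^2)^{-1}$ it follows
that $(I+T^*T)\II(\gamma)y=y$. Hence $Cy=\II(\gamma)y$ and $By=\II(p\gamma)y$. By
density,
\[
C=\II(\gamma)\quad\text{and}\quad X:=\tfrac12(B+B^*)=\II(\gamma\re p).
\]

The map $\kappa(p)=(\gamma(p),\gamma(p)\re p)$ from $\CC_j^+$ to $[-1,1]^2$ is
continuous. It is also injective, because a point of $\CC_j^+$ is determined by
its modulus and its real part. For $x\in\cH$ and every real polynomial $f$ in two
variables,
\[
\int f\circ\kappa\;dE_x=\langle f(C,X)x,x\rangle,
\]
and the right-hand side does not involve $E$. By the Weierstrass approximation
theorem, $T$ determines the image $\nu_x$ of $E_x$ under $\kappa$. Since
$E_x(\sigma)=\nu_x(\kappa(\sigma))$ for compact $\sigma$, it determines the
finite Borel measure $E_x$. Finally, for each Borel set $\sigma$ the orthogonal
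projection $E(\sigma)$ is determined by its kernel $\{x:E_x(\sigma)=0\}$.
\end{proof}

\begin{cor}
Let $T$ and $E$ be as in Theorem {\rm\ref{thm:main}}.
\begin{enumerate}
\item[(i)] If $T$ is self-adjoint, then $T=\int_{\RR}t\,dE(t)$.
\item[(ii)] If $T$ is anti self-adjoint, then $T=\int_{[0,\infty)}jt\,dE(jt)$.
\end{enumerate}
\end{cor}

\begin{proof}
If $T^*=\pm T$, then $B^*=T^*C=\pm B$. Hence $\bar b=\pm b$ and
$\bar\varphi=\pm\varphi$ almost everywhere in Step 1.
\end{proof}

\end{document}
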